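\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{observation}[lemma]{Observation}
\newtheorem{example}[lemma]{Example}
\newcommand{\la}{\Lambda}
\newcommand{\Sq}{\mathbb S}
\newcommand{\U}{\mathcal U}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\title[Moduli spaces of uniserial representations]{Moduli spaces of uniserial representations of finite dimensional algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\la=K\Gamma/I$ be a finite dimensional algebra over an arbitrary field, with no restriction on the oriented cycles of $\Gamma$. It is shown that the uniserial $\la$-modules with a given sequence of composition factors and trivial endomorphism ring have a quasi-projective fine moduli space. The same holds for a larger class of uniserial modules, called stable, once the lengths of the images of their endomorphisms are fixed. Conversely, every quasi-projective scheme is such a moduli space, already for modules of length four, and four is optimal. For quivers without double arrows one obtains exactly the quasi-affine schemes. Finally, stability cannot be omitted: uniserial modules with two-dimensional endomorphism rings may have no moduli scheme, or a separated one which is not quasi-projective.
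\end{abstract}

\maketitle

\section{Introduction}

Let $\la=K\Gamma/I$ be a finite dimensional path algebra modulo relations, and let $\Sq=(S(0),\dots,S(l))$ be a sequence of simple $\la$-modules. To each path $p$ through the corresponding vertices, Huisgen-Zimmermann \cite{HZ} attached an affine variety $V_p$ and a surjection $\Phi_p$ from $V_p$ onto the set of isomorphism classes of uniserial modules with mast $p$. She proved that $\Phi_p$ is bijective if $p$ does not revisit its starting vertex before its end \cite[Theorem A]{HZ}, and that every affine variety occurs as a $V_p$ with $\Phi_p$ bijective \cite[Theorem G]{HZ}. These theorems lead to two questions.

(1) When $\Phi_p$ is not injective, do the isomorphism classes still form an algebraic variety?

(2) Exactly which varieties arise as spaces of isomorphism classes of uniserial modules?

The closest earlier work on the first question is that of Bongartz and Huisgen-Zimmermann \cite{BH2,BH4}; see also Le Bruyn \cite{LB}. They glued the $V_p$ to a quasi-projective variety with an action of a unipotent group, whose orbits are the isomorphism classes. The orbit of $U$ is an affine space of dimension $\mu-\dim\End U$, where $\mu$ is the multiplicity of $S(0)$ in $\Sq$. The glued variety is itself a geometric quotient when $\dim\End U=\mu$ for all $U$, while in general no quotient exists. The case $\mu=1$ is also covered by King's theory \cite{K}. In these existence theorems, as in the criterion of \cite[Theorem A]{HZ2} for modules with squarefree top, the orbits in question are points. For arbitrary modules, Bongartz and Friedland \cite{BF} give a decomposition into finitely many locally closed pieces on each of which invariant functions separate the orbits. It does not tell which pieces fit together to a moduli space.

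As for the second question, projective varieties are known to occur as well as affine ones \cite{H1,HZ2}. An account is given by Hille \cite{H2}, who also remarks that his constructions with thin modules extend to quasi-projective schemes.

Our main result is that the uniserial bricks with sequence $\Sq$ have a quasi-projective fine moduli space, for every $\la$, every $\Sq$ and every field $K$ (Theorem A, Section 4). Here the orbits have the largest possible dimension $\mu-1$, and the modules need not be stable for any of King's weights. The theorem in fact covers a larger class of modules, which we call stable. It contains the bricks, the modules all of whose noninvertible endomorphisms map into the socle, the graded modules, and the modules with $\dim\End U=\mu$ treated in \cite{BH4}.

The proof regards a uniserial module as a word and its subfactors as subwords. If a translation by $d$ steps fails to match the word with itself, then a minimal mismatch consists of two subfactors which have almost no homomorphisms between them and almost no overlap (Section 3). The first fact gives linear equations for part of a change of basis. The second ensures that the change of basis does not disturb the coefficients of these equations. An induction on length then produces normal forms which vary regularly on open sets.

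Section 5 contains the exact converse (Theorem B). The moduli spaces of stable uniserial modules are precisely the quasi-projective schemes; length four suffices to realize all of them, and length three does not. For quivers without double arrows, the setting of \cite[Theorem G]{HZ}, they are precisely the quasi-affine schemes.

One might hope that fixing $\dim\End U$ always yields a moduli space, or at least that a separated moduli space of uniserial modules is always quasi-projective. In Section 6 we disprove both statements, already for $\dim\End U=2$ (Theorem C). We do not classify the spaces which arise from unstable modules.

\section{Preliminaries}

The field $K$ is arbitrary, the ideal $I$ is admissible, and $J$ is the radical of $\la$. Modules are left modules, and $qp$ is the path `$q$ after $p$'. Schemes are $K$-schemes, and coefficient rings are commutative $K$-algebras. A module over a field $k\supseteq K$ is a $\la\otimes_K k$-module; it is a \emph{brick} if its endomorphism ring is $k$. We write $e(i)$ for the vertex belonging to $S(i)$, and $\mu$ for the number of indices $i$ with $e(i)=e(0)$.

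\begin{definition}
A \emph{family with sequence $\Sq$} over a scheme $T$ is a locally free $\mathcal O_T$-module $\U$ of rank $l+1$ with an action of $\la$, such that, for $0\le i\le l$, the layer $J^i\U/J^{i+1}\U$ is a line bundle on which $e(i)$ acts as the identity. A path $p=\alpha_l\cdots\alpha_1$, with arrows $\alpha_i:e(i-1)\to e(i)$, is a \emph{mast} of $\U$ if $p\,\U=J^l\U$. A \emph{fine moduli space} for a class of families is a scheme representing the Zariski sheaf associated with the functor
\[
T\longmapsto\{\text{families over $T$ in the class}\}/\cong .
\]
\end{definition}

Thus the $K$-points of a fine moduli space correspond bijectively to the isomorphism classes of $\la$-modules in the class, and a universal family exists at least locally. Having a given mast is an open condition, and locally every family has a mast.

Fix $p$. Rows and columns of matrices are numbered from $0$, and the $E_{ji}$ are the matrix units. Let $Y$ be the affine space of tuples $y=(y_\alpha)$ of strictly lower triangular matrices of size $l+1$, indexed by the arrows of $\Gamma$, such that
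\[
(y_\alpha)_{ji}=0\ \text{ unless }\ \alpha:e(i)\to e(j),\qquad (y_{\alpha_i})_{i,i-1}=1\quad(1\le i\le l).
\]
Let $G$ be the group of lower unitriangular matrices $g$ with $g_{ji}=0$ unless $e(i)=e(j)$. It acts on $Y$ by $g\cdot y=(gy_\alpha g^{-1})$. An \emph{invariant} is a $G$-invariant regular function, and $Y_f$ is the open set where $f$ is invertible. The subdiagonal entries $(y_\alpha)_{i+1,i}$ are invariants. Identities between morphisms are meant to hold on $R$-points for all rings $R$.

\begin{observation}\label{obs}
(a) A point $y\in Y(R)$ makes $R^{l+1}$, with its standard basis $v_0,\dots,v_l$ and with $e(i)v_i=v_i$, into a $K\Gamma$-module. This is a family of $\la$-modules with mast $p$ exactly when $y$ satisfies the relations in $I$, which is a closed $G$-stable condition. Locally, every family with mast $p$ arises in this way: choose a generator $v_0=e(0)v_0$ and put $v_i=\alpha_iv_{i-1}$.

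(b) An isomorphism between the modules given by two points of $Y(R)$ is a unit of $R$ times an element of $G(R)$. Indeed, it respects the idempotents and the radical filtration, and the entries $(y_{\alpha_i})_{i,i-1}=1$ force its diagonal entries to be equal.

(c) The closed subscheme of $Y$ defined by $I$ and the equations $\alpha_iv_{i-1}=v_i$ classifies pairs consisting of a family with mast $p$ and a generator $v_0=e(0)v_0$. Its $K$-points form the variety $V_p$ of \cite{HZ} (see \cite[Section 1]{BH4}), and we denote it by $V_p$ as well.
\end{observation}

\section{Borders and periods of uniserial modules}

Let $U$ be a uniserial module of length $l+1$ over a field $k$. For $0\le a\le b\le l$ put $U[a,b]=J^aU/J^{b+1}U$. The terms `border' and `period' below are borrowed from the combinatorics of words \cite{L}.

\begin{definition}
A \emph{border} of $U$ is a module of length at least $2$ which is isomorphic both to a proper factor module and to a proper submodule of $U$. If there is none, $U$ is \emph{unbordered}. Let $1\le d\le l$.

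(i) $d$ is a \emph{shift} of $U$ if $U[0,l-d]\cong U[d,l]$, that is, if some endomorphism of $U$ has image $J^dU$.

(ii) $d$ is a \emph{period} of $U$ if $U[a,b]\cong U[a+d,b+d]$ whenever $0\le a\le b\le l-d$ and at least one of these two modules is unbordered.

Every shift is a period. We call $U$ \emph{stable} if every period is a shift.
\end{definition}

Two uniserial modules $C,C'$ of equal length are isomorphic if and only if $\Hom(C,C')\ne\Hom(C,JC')$. Hence none of these notions is affected by field extension. The space $\Hom(U,J^dU)/\Hom(U,J^{d+1}U)$ has dimension $1$ if $d$ is a shift and $0$ otherwise, so $\dim\End U$ exceeds the number of shifts by one. Note also that $U$ is unbordered precisely when it has no shift $d<l$. In particular, modules of length at most $2$ are unbordered.

\begin{lemma}\label{words}
{\rm(a)} If $U$ has a period $d<l$, then $U$ has a border.

{\rm(b)} If $d$ is not a period of $U$, there are $0\le a\le b\le l-d$ with
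\[
b-a\le d
\]
such that $C=U[a,b]$ and $C'=U[a+d,b+d]$ are both unbordered, $C\not\cong C'$, and every homomorphism $C\to C'$ has image of length at most $1$.
\end{lemma}

\begin{proof}
We use the following remark. If some module of length at least $2$ is both a factor of a uniserial module $M$ and a submodule of a uniserial module $M'$, then a shortest such module is unbordered, since a border of it would be a shorter one.

(a) Apply the remark to $M=M'=U[0,l-d]$. We obtain an unbordered module $U[0,c]\cong U[l-d-c,l-d]$ with $1\le c\le l-d$. As $d$ is a period, this module is isomorphic to $U[l-c,l]$. So it is a border of $U$.

(b) Choose $[a,b]$ of minimal length such that $C\not\cong C'$ and one of $C,C'$ is unbordered. By minimality, an unbordered proper subfactor of either module is isomorphic to the subfactor in the same position in the other.

If one of the two modules had a border, a shortest border would be unbordered, and hence a border of the other module too. So both are unbordered.

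Suppose that a map $C\to C'$ has image of length at least $2$. The remark gives an unbordered module of length at least $2$ which is a factor of $C$ and a submodule of $C'$. It is shorter than $C$, because $C\not\cong C'$. Hence it is also a submodule of $C$, and thus a border of $C$, a contradiction.

Finally, suppose that $b-a>d$. All subintervals of $[a,b-d]$ are proper subintervals of $[a,b]$, so $d$ is a period of $C$ by minimality. By (a), $C$ has a border, again a contradiction.
\end{proof}

\begin{example}
The following uniserial modules are stable.

(a) Unbordered modules, and in particular bricks. By Lemma \ref{words}(a), only $l$ can be a period, and $l$ is a period, as well as a shift, exactly when $e(0)=e(l)$.

(b) Modules with $\dim\End U=\mu$. Here every $d$ with $e(d)=e(0)$ is a shift, and no other $d$ is a period.

(c) Graded modules, meaning those given by a point of $Y$ with only subdiagonal entries. Such a module is determined by the sequence of its subfactors of length at most $2$, and these are unbordered.
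\end{example}

\begin{definition}
Let $\Sigma\subseteq\{1,\dots,l\}$. A family $\U$ has \emph{type $\Sigma$} if all its fibres are stable with set of shifts $\Sigma$ and if, locally on the base, each $J^d\U$ with $d\in\Sigma$ is the image of an endomorphism of $\U$.
\end{definition}

The second requirement only fixes a scheme structure. Over a reduced base it follows from the first, since $\mathcal Hom_\la(\U,J^d\U)$ is then the kernel of a map of vector bundles of constant rank. It is also automatic if $\Sigma\subseteq\{l\}$, for $E_{l0}$ is an endomorphism whenever $e(0)=e(l)$. So the families of type $\varnothing$ are just the families of bricks. Likewise, the families of unbordered modules with sequence $\Sq$ are just those of one type, $\varnothing$ or $\{l\}$.

\section{The moduli spaces of stable uniserial modules}

\begin{theorem}
Let $\la$ and $\Sq$ be arbitrary, let $\Sigma\subseteq\{1,\dots,l\}$, and put $r=1+|\Sigma|$.

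{\rm(I)} The families of type $\Sigma$ with sequence $\Sq$ have a fine moduli space $M(\Sq,\Sigma)$, which is quasi-projective over $K$. In particular, the uniserial bricks with sequence $\Sq$ have the quasi-projective fine moduli space $M(\Sq,\varnothing)$. The latter carries a global universal family.

{\rm(II)} The open subscheme $M_p\subseteq M(\Sq,\Sigma)$ of modules with mast $p$ is quasi-affine.

{\rm(III)} The points of type $\Sigma$ form a locally closed subscheme $V_p^\Sigma$ of $V_p$. The morphism $V_p^\Sigma\to M_p$ induced by $\Phi_p$ is a Zariski locally trivial fibration with fibre $\A^{\mu-r}$.
\end{theorem}

By its definition, $M(\Sq,\Sigma)$ does not depend on the presentation of $\la$ by quiver and relations. For algebraically closed $K$, part (III) shows that $(M_p)_{\rm red}$ is a geometric quotient of $(V_p^\Sigma)_{\rm red}$.

We will remove the action of $G$ one diagonal at a time. This is the usual method of slices for unipotent groups (compare \cite{GP}); the work lies in finding the slices. Until the proof of Theorem A we disregard $I$ and consider all the $K\Gamma$-modules given by points of $Y$.

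For $d\ge1$ let $G_d$ consist of the $g\in G$ with $g_{ji}=0$ for $0<j-i<d$. Thus $G_1=G$ and $G_{l+1}=1$. For $g\in G_d$ put $g^{(d)}=(g_{i+d,i})_{0\le i\le l-d}$. This defines a homomorphism, with kernel $G_{d+1}$, onto the additive group $W_d$ of those vectors $(t_i)$ for which $t_i=0$ whenever $e(i)\ne e(i+d)$. It has the section $s_d(t)=1+\sum t_iE_{i+d,i}$ as a map of schemes. For $g=1+n\in G_d$ we have
\begin{equation}\label{basic}
g\cdot y=y+ny-(g\cdot y)n .
\end{equation}
We say that a function $h$ on a $G$-stable open set \emph{measures the position $(d,i)$} if
\begin{equation}\label{measure}
h(g\cdot y)=h(y)+g_{i+d,i}\qquad\text{for all }g\in G_d .
\end{equation}
If $e(i)\ne e(i+d)$, the zero function does so.

\begin{lemma}\label{spread}
{\rm(a)} If one position $(d,a)$ is measured by a function on $Y_f$, where $f$ is an invariant, then so is every position $(d,i)$.

{\rm(b)} For every $(d,i)$ there is a function $h$ on $Y$ which satisfies \eqref{measure} for those $g\in G_d$ with $g_{d,0}=0$.
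\end{lemma}

\begin{proof}
By \eqref{basic}, an element $g\in G_d$ increases the entry $(y_\alpha)_{i+d+1,i}$ by
\begin{equation}\label{entry}
g_{i+d+1,i+1}\,(y_\alpha)_{i+1,i}-(y_\alpha)_{i+d+1,i+d}\;g_{i+d,i}.
\end{equation}
The two entries of $y_\alpha$ in \eqref{entry} are invariants. The first equals $1$ for $\alpha=\alpha_{i+1}$, and the second equals $1$ for $\alpha=\alpha_{i+d+1}$. So if $h$ measures $(d,i)$, then
\[
(y_\alpha)_{i+d+1,i}+(y_\alpha)_{i+d+1,i+d}\,h,\qquad\alpha=\alpha_{i+1},
\]
measures $(d,i+1)$. If $h$ measures $(d,i+1)$, then
\[
(y_\alpha)_{i+1,i}\,h-(y_\alpha)_{i+d+1,i},\qquad\alpha=\alpha_{i+d+1},
\]
measures $(d,i)$. This proves (a). For (b), start with $h=0$ at $i=0$ and use the first recursion.
\end{proof}

\begin{proposition}\label{normal}
Let $y_0$ be a stable point of $Y$ over some field, with set of shifts $\Sigma$. There exist an invariant $f$ with $f(y_0)\ne0$, a closed $G$-stable subscheme $Z\subseteq Y_f$, and a morphism $\gamma:Y_f\to G$ with the following properties.

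{\rm(a)} No $d\notin\Sigma$ is a period at any point of $Y_f$.

{\rm(b)} A point of $Y_f(R)$ lies in $Z(R)$ if and only if its family has type $\Sigma$.

{\rm(c)} The morphism $\nu(y)=\gamma(y)\cdot y$ is $G$-invariant on $Z$.

If $y_0$ is unbordered, then so are all points of $Y_f$, and $Z=Y_f$.
\end{proposition}

\begin{proof}
The last assertion follows from (a) and (b), since then $\Sigma\subseteq\{l\}$. We use induction on $l$, the case $l=0$ being trivial.

\smallskip
\emph{Claim 1. For each $d\notin\Sigma$ there is an invariant $f$ with $f(y_0)\ne0$ such that some position $(d,a)$ is measured on $Y_f$ and $d$ is not a period at any point of $Y_f$.}

Since $y_0$ is stable, $d$ is not a period of $y_0$. Take $[a,b]$, $C$ and $C'$ from Lemma \ref{words}(b). If $a=b$, then $e(a)\ne e(a+d)$ and $f=1$ will do. So let $a<b$.

For a matrix $m$, denote by $m'$ and $m''$ its diagonal blocks on $[a,b]$ and on $[a+d,b+d]$. Denote by $m^\square$ the block with rows $[a+d,b+d]$ and columns $[a,b]$. The maps $y\mapsto y'$ and $y\mapsto y''$ are equivariant maps to the spaces $Y$ of two shorter paths, and they send $y_0$ to the unbordered modules $C$ and $C'$. By induction there is an invariant $f_1$, nonzero at $y_0$, such that on $Y_{f_1}$ both $y'$ and $y''$ are unbordered and
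\[
\nu_1=\gamma_1y'\gamma_1^{-1},\qquad \nu_2=\gamma_2y''\gamma_2^{-1}
\]
are $G$-invariant. Here $\gamma_1$ and $\gamma_2$ are unitriangular, respect the vertices, and are regular functions of $y'$ and of $y''$, respectively.

Let $g=1+n\in G_d$. Because $b-a\le d$, the blocks $n'$ and $n''$ vanish outside their lower left corners. They therefore annihilate strictly lower triangular matrices on both sides. Consequently \emph{$g$ changes neither $y'$ nor $y''$}, and hence neither $\gamma_1$ nor $\gamma_2$. Moreover, $n_{ji}=0$ for $j-i<d$. So in the $\square$-block of $ny$ only summation indices in $[a,b]$ contribute, and in that of $(g\cdot y)n$ only those in $[a+d,b+d]$. Thus \eqref{basic} gives
\[
(g\cdot y)^\square=y^\square+n^\square y'-y''n^\square .
\]
Let $P$ be the $K$-space of matrices $m$ with rows $[a+d,b+d]$ and columns $[a,b]$ such that $m_{ji}=0$ unless $j-i\ge d$ and $e(i)=e(j)$. Put
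\[
z(y)=(\gamma_2\,y_\alpha^\square\,\gamma_1^{-1})_\alpha,\qquad
\delta(m)=(m\,\nu_{1,\alpha}-\nu_{2,\alpha}\,m)_\alpha\quad(m\in P).
\]
Then
\begin{equation}\label{key}
z(g\cdot y)=z(y)+\delta(\gamma_2n^\square\gamma_1^{-1}).
\end{equation}
The matrix $\gamma_2n^\square\gamma_1^{-1}$ has the shape prescribed for $P$, and its upper left entry is $g_{a+d,a}$.

The linear map $\delta$ has invariant coefficients. Its kernel at any point is the space of homomorphisms from $\nu_1$ to $\nu_2$. It vanishes identically on $P_0=P\cap KE_{b+d,a}$. At $y_0$ its kernel is spanned by $P_0$, since every map $C\to C'$ has image of length at most $1$. So the map induced by $\delta$ on $P/P_0$ has a maximal minor which is nonzero at $y_0$. Multiply this minor by a high power of $f_1$ to obtain an invariant $f$ on $Y$ with $Y_f\subseteq Y_{f_1}$.

On $Y_f$ the induced map has a left inverse with invariant coefficients. Since $a<b$, the upper left entry is a linear form on $P/P_0$. Hence there is a linear form $L$, with invariant coefficients, such that $L(\delta(m))=m_{a+d,a}$ for all $m\in P$. By \eqref{key}, the function $L(z(y))$ measures $(d,a)$. Also, at each point of $Y_f$, every homomorphism from $\nu_1$ to $\nu_2$ has upper left entry $0$. So the unbordered modules $y'$ and $y''$ are not isomorphic, and $d$ is not a period. This proves Claim 1.

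\smallskip
Let $f$ now be the product of these invariants over all $d\notin\Sigma$. Then (a) holds. Put $W_d'=W_d$ for $d\notin\Sigma$, and $W_d'=\{t\in W_d\mid t_0=0\}$ for $d\in\Sigma$. Claim 1 and Lemma \ref{spread} provide morphisms $H_d:Y_f\to W_d'$ with
\begin{equation}\label{H}
H_d(g\cdot y)=H_d(y)+g^{(d)}\qquad\text{whenever }g\in G_d\text{ and }g^{(d)}\in W_d'.
\end{equation}
In particular, $H_d$ is $G_{d+1}$-invariant. Let $N\subseteq Y_f$ be the common zero scheme of the $H_d$. Given $y$, define recursively
\[
g_d=s_d\bigl(-H_d(g_{d-1}\cdots g_1\cdot y)\bigr),\qquad\gamma(y)=g_l\cdots g_1 .
\]
By \eqref{H}, $\nu(y)=\gamma(y)\cdot y$ lies in $N$, and $\gamma=1$ on $N$.

Define $Z$ by declaring that $y\in Z(R)$ if $\nu(g\cdot y)=\nu(y)$ for all $g\in G(R')$ and all $R$-algebras $R'$. This is a closed subscheme: its equations are the coefficients of $\nu(g\cdot y)-\nu(y)$, viewed as a polynomial in the entries of $g$. It is $G$-stable and satisfies (c). The next two claims prove (b).

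\smallskip
\emph{Claim 2. If $y\in N(R)$ has type $\Sigma$ and $g\cdot y\in N(R)$, then $g\cdot y=y$. Hence all points of $Y_f$ of type $\Sigma$ lie in $Z$.}

The assertion is local, so we may assume that for each $d\in\Sigma$ there is an endomorphism $\varphi_d$ with image $J^d\U$, where $\U$ is the family given by $y$. For $t\in R$, the automorphism $1+t\varphi_d$ lies in $G_d$ and fixes $y$, and its $(d,0)$-entry is $t$ times a fixed unit. Suppose that $g\in G_d$. If $d\in\Sigma$, replace $g$ by a suitable $g(1+t\varphi_d)$ to achieve $g_{d,0}=0$; this does not change $g\cdot y$. In either case we now have $g^{(d)}\in W_d'$. Then \eqref{H} gives $g^{(d)}=0$, so $g\in G_{d+1}$. After $l$ steps, $g=1$.

\smallskip
\emph{Claim 3. Every $y\in Z(R)$ has type $\Sigma$.}

We may assume that $y\in N$. Let $d\in\Sigma$. Then $e(d)=e(0)$, so $g=1+E_{d0}$ belongs to $G_d$. The $H_c$ with $c<d$ vanish at $g\cdot y$. Hence $\gamma(g\cdot y)$ lies in $G_d$ and has $(d,0)$-entry $0$. As $\nu(g\cdot y)=y$, the matrix $\varphi_d=\gamma(g\cdot y)g-1$ commutes with $y$. It sends $v_0$ to $v_d$ modulo $J^{d+1}\U$, so its image is $J^d\U$. Thus all elements of $\Sigma$ are shifts of all fibres, and by (a) there are no other periods.
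\end{proof}

\begin{proof}[Proof of Theorem A]
Let $\mathcal M$ be the sheaf of families of type $\Sigma$ with sequence $\Sq$. It is covered by the finitely many open subfunctors $\mathcal M_p$ of families with a given mast. By Observation \ref{obs}, each invariant on $Y$ defines a function on $\mathcal M_p$.

Since $Y$ is noetherian, finitely many of the sets $Y_f$ of Proposition \ref{normal} cover all points of type $\Sigma$. For such an $f$, let $N_f$ be the closed subscheme of $Z$ defined by $\nu(y)=y$ and by the relations in $I$. By Observation \ref{obs} and Proposition \ref{normal}(b),(c), the affine scheme $N_f$ represents the open subfunctor of $\mathcal M_p$ on which $f$ is invertible. Hence $\mathcal M$ is represented by a scheme $M=M(\Sq,\Sigma)$ of finite type. Its open subscheme $M_p$ is covered by finitely many affine open sets, each of which is the nonvanishing locus of a global function. So $M_p$ is quasi-affine \cite[5.1.2]{EGA}, which is (II).

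For $1\le i\le l$, the arrows $e(i-1)\to e(i)$ give generating sections of the line bundle
\[
\mathcal Hom\bigl(J^{i-1}\U/J^i\U,\ J^i\U/J^{i+1}\U\bigr).
\]
They define a morphism from $M$ to a product of $l$ projective spaces. The preimages of the standard affine charts are the $M_p$. So this morphism is quasi-affine and of finite type, and $M$ is quasi-projective.

If $\Sigma=\varnothing$, then $G$ has trivial stabilizers on $Y_f$ by \eqref{H}. The tautological families on the charts $N_f$ come with trivializations of their tops. Local isomorphisms between them which respect these trivializations exist on overlaps and are unique. Therefore the families glue, and (I) is proved.

For (III), the schemes $Z\cap V_p$ glue to $V_p^\Sigma$ by Proposition \ref{normal}(b). Let $\U$ be the pullback of the tautological family along an $R$-point of $N_f$. By Observation \ref{obs}(c), the points of $V_p^\Sigma$ above it are the generators in $e(0)\U$ up to automorphisms. After scaling, a generator has the form $v_0+\sum t_dv_d$, the sum being over the $\mu-1$ indices $d\ge1$ with $e(d)=e(0)$. Applying automorphisms $1+t\varphi_d$ in increasing order of $d$, we achieve $t_d=0$ for all $d\in\Sigma$. Suppose that an automorphism $g\in G_d$ carries one generator of this form to another. If $d\in\Sigma$, comparing the coefficients of $v_d$ gives $g_{d,0}=0$. So in any case $g\in G_{d+1}$ by \eqref{H}, and inductively $g=1$. Thus the preimage of $N_f$ in $V_p^\Sigma$ is $N_f\times\A^{\mu-r}$.
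\end{proof}

For unbordered modules, the linear systems which decide isomorphism in \cite[Theorem B]{HZ} can be replaced by polynomial invariants.

\begin{corollary}
There are finitely many polynomials on $Y$, depending on $\Gamma$ and $p$ but not on $I$, with the following property. If $y,\tilde y\in V_p(K)$ and $\Phi_p(y)$ is unbordered, then $\Phi_p(y)\cong\Phi_p(\tilde y)$ if and only if these polynomials take the same values at $y$ and $\tilde y$.
\end{corollary}

\begin{proof}
Cover the unbordered points by finitely many of the sets $Y_f$ of Proposition \ref{normal}. Take these $f$, together with the entries of the corresponding $f^m\nu$ for large $m$.
\end{proof}

\begin{example}
Let $\Gamma$ consist of one vertex and $m\ge2$ loops, and let $I$ be generated by the paths of length $l+1\ge2$. Each $V_p$ is an affine space of dimension $(m-1)l(l+1)/2$, and $\mu=l+1$. The unbordered points form an open subset. The graded module on a word $\beta\alpha^{l-1}$ with $\alpha\ne\beta$ is unbordered. So the unbordered uniserial modules of length $l+1$ have a smooth quasi-projective fine moduli space of dimension $(m-1)l(l+1)/2-(l-1)$. For $m=l=2$ it is the complement of the diagonal in $\PP^1\times\PP^1$.
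\end{example}

\section{Realization of arbitrary quasi-projective schemes}

\begin{theorem}
Let $X$ be a nonempty scheme of finite type over $K$.

{\rm(I)} $X$ is isomorphic to a space $M(\Sq,\Sigma)$ for some algebra if and only if $X$ is quasi-projective. In that case one can choose $\Gamma$ acyclic with four vertices and $\Sq$ of length four, so that all uniserial modules with sequence $\Sq$ are bricks and $X$ is their fine moduli space.

{\rm(II)} $X$ is isomorphic to a space $M(\Sq,\Sigma)$ for an algebra whose quiver has no double arrows if and only if $X$ is quasi-affine. In that case one can choose $\Sigma=\varnothing$.

{\rm(III)} If $\Sq$ has length at most three, then $M(\Sq,\Sigma)\not\cong\Gm^3$ for every $\la$ and every $\Sigma$.
\end{theorem}

For (II), and again in Section 6, we close up the quiver from the proof of \cite[Theorem G]{HZ} to a cycle and run through it $n$ times. This replaces the scalars of that proof by triangular matrices. Let $x=E_{10}+E_{21}+\dots+E_{n-1,n-2}$, a matrix of size $n$, and let $H$ be the group of matrices $1+t_1x+\dots+t_{n-1}x^{n-1}$.

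\begin{lemma}\label{cycle}
Let $F_1,\dots,F_s$ be noncommutative polynomials in $m+1$ variables. Let $Q$ be the scheme of $m$-tuples $y$ of lower triangular $n\times n$ matrices, diagonal entries allowed, with $F_j(x,y_1,\dots,y_m)=0$ for all $j$. Then there are an algebra without double arrows and a sequence $\Sq$ such that the sheaf of all families with sequence $\Sq$ is the Zariski sheaf associated with $R\mapsto Q(R)/H(R)$, where $H$ acts by conjugation. The endomorphism ring of the module given by $y$ is the commutant of $x,y_1,\dots,y_m$.
\end{lemma}

\begin{proof}
Let $q=(m+1)D$, where $D\ge2$ bounds the degrees of the $F_j$. The quiver has vertices $0,\dots,2q$ and arrows
\[
\alpha_i:2i-2\to2i-1,\quad\beta_i:2i-1\to2i,\quad\gamma_i:2i-2\to2i\quad(1\le i\le q),\qquad\omega:2q\to0 .
\]
Label $\gamma_1,\dots,\gamma_q$ by running $D$ times through the variables $x,y_1,\dots,y_m$. For $A\subseteq\{1,\dots,q\}$, let $c(A)$ be the path from $0$ to $2q$ which uses $\gamma_i$ for $i\in A$ and $\beta_i\alpha_i$ for $i\notin A$. Put $c=c(\varnothing)$. Let $\Sq$ be the sequence along $p=(c\omega)^{n-1}c$.

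Each monomial in the $F_j$ is the word of labels of some $c(A)$. Impose the following relations: all paths longer than $p$; $c(\{i\})-c(\{j\})$ whenever $\gamma_i$ and $\gamma_j$ have the same label; $c(\{i\})-c\omega c$ whenever $\gamma_i$ has label $x$; and the $F_j$, with each monomial replaced by a corresponding $c(A)$. They generate an admissible ideal.

Every family with sequence $\Sq$ has mast $p$. In a basis $v_i$ as in Observation \ref{obs}(a), all vertex spaces are $R^n$, the $\alpha_i$ and $\beta_i$ are identity matrices, $\omega$ is $x$, and the $\gamma_i$ are lower triangular. The relations say precisely that the $\gamma_i$ are given, according to their labels, by $x$ and a point of $Q(R)$. A homomorphism between two such families is a single matrix which commutes with $x$, hence is a polynomial in $x$, and intertwines the $y_i$.
\end{proof}

\begin{proof}[Proof of Theorem B]
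The `only if' parts of (I) and (II) follow from Theorem A, since in the absence of double arrows there is at most one mast.

(I) Let $X$ be open in a projective scheme $\overline X$. For large $D$, the boundary $\overline X\setminus X$ is the zero set on $\overline X$ of linearly independent forms of degree $D$, and $\overline X$ is cut out by forms of degree $2D$. As in the projective case \cite{H2}, we pass to the $D$-th Veronese embedding. We may then assume that $\overline X\subseteq\PP^N$ is defined by quadrics $q=\sum q_{hh'}z_hz_{h'}$ and that $X=\overline X\setminus V(z_0,\dots,z_m)$.

Take vertices $0,1,2,3$ and arrows
\[
\alpha_i:0\to1,\qquad\beta_i:1\to2,\qquad\gamma_h:2\to3,\qquad\delta_{hi}:0\to2,
\]
for $0\le i\le m$ and $0\le h\le N$. For all $i,j\le m$, all $h\le N$ and all the quadrics $q$, impose the relations
\[
\beta_j\alpha_i=\beta_i\alpha_j,\qquad\gamma_j\delta_{hi}=\gamma_h\beta_j\alpha_i,\qquad\sum_{h,h'}q_{hh'}\gamma_h\delta_{h'i}=0 .
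\]
Let $\Sq$ be the sequence of the four simple modules in this order. Uniserial modules with this sequence are bricks. Locally, a family is given by scalars $a_i,b_i,c_h,d_{hi}$, and we may assume that some $a_i$, some $b_j$ and some $c_h$ are units. The second relation makes $c_j$ a unit, and the first makes $a_j$ a unit. Rescale the bases so that $a_j=b_j=c_j=1$.

The first relations now give $a_i=b_i$ for all $i$. The second, for this $j$, give $d_{hi}=c_ha_i$ for all $h,i$. The relation $\gamma_i\delta_{jj}=\gamma_j\beta_i\alpha_j$ gives $c_i=b_i$ for $i\le m$. The third relations with $i=j$ give $q(c)=0$. Conversely, for any point $c$ of $\overline X$ with $c_j=1$, the values $a_i=b_i=c_i$ and $d_{hi}=c_hc_i$ satisfy all relations. So the morphism $M(\Sq,\varnothing)\to\PP^N$ given by $c$ is an isomorphism onto $X$.

(II) Write $X=X_0\setminus V(u_1,\dots,u_s)$, where $X_0$ is a closed subscheme of $\A^m$ and $u_1,\dots,u_m$ are the coordinates. Apply Lemma \ref{cycle} with $n=2$ and the equations
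\[
y_iy_j=y_jy_i,\qquad xF(y)=0,\qquad y_ix=0\ \ (i\le s),\qquad y_ix=xy_i\ \ (i>s),
\]
where $F$ runs through generators of the ideal of $X_0$. Let $u_i,u_i'$ be the upper and lower diagonal entries of $y_i$. The last three sets of equations say that $u\in X_0$, that $u_i'=0$ for $i\le s$, and that $u_i'=u_i$ for $i>s$. The module is a brick if and only if $u\ne u'$, that is, $u\in X$. Where $u_i-u_i'$ is a unit, a unique element of $H$ makes $y_i$ diagonal. The other $y_j$, which commute with $y_i$, then become diagonal too. Hence $u$ defines an isomorphism $M(\Sq,\varnothing)\cong X$.

(III) We may extend $K$ to its algebraic closure. For $l\le1$ the moduli space is empty or a projective space. Let $l=2$ and suppose that $M(\Sq,\Sigma)\cong\Gm^3$. A module is given by its two vectors of subdiagonal entries, which define points $P_1,P_2$ of projective spaces, and by the vector of corner entries $(y_\alpha)_{20}$. The relations and the type involve only $P_1$ and $P_2$. Since every morphism from an affine space to a torus is constant, the isomorphism class does not depend on the corner vector.

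By \eqref{entry}, $G$ changes the corner vector only within a subspace of dimension at most $2$. If $e(0)=e(1)=e(2)$, there are therefore at most two loops at this vertex. Then the torus injects into $\PP^1\times\PP^1$, which is impossible. Otherwise all modules with sequence $\Sq$ have the same type. The pairs $(P_1,P_2)$ satisfying the relations form a projective variety, and the modules with corner vector $0$ map it onto the torus. This is impossible as well.
\end{proof}

Each brick in the proof of (II) has a submodule with half its dimension vector. So none of them is stable in the sense of \cite{K}, for any weight.

\section{Unstable uniserial modules}

That quotients can fail to exist was observed in \cite{BH4}. We show that fixing the dimension of the endomorphism ring is no remedy, except in the case of bricks.

\begin{theorem}
Let $K$ be algebraically closed.

{\rm(I)} For every $r\ge2$ there are an algebra without double arrows and a sequence $\Sq$ such that the uniserial modules with sequence $\Sq$ and $r$-dimensional endomorphism ring have no coarse moduli scheme, separated or not.

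{\rm(II)} There are an algebra without double arrows and a sequence $\Sq$ with the following properties. All uniserial modules with sequence $\Sq$ have two-dimensional endomorphism rings. They have a fine moduli space $M$ which is a separated scheme of finite type, but $M_{\rm red}$ is not quasi-projective.
\end{theorem}

\begin{proof}
Both parts use Lemma \ref{cycle} with $n\ge3$. Consider a matrix $y$ which vanishes outside its lower left $2\times2$ block
\[
A=\begin{pmatrix}\rho&\lambda\\ \sigma&\rho'\end{pmatrix}.
\]
Then $y$ is lower triangular and $x^2y=yx^2=0$. The element $1+tx+\cdots$ of $H$ conjugates $A$ by $\left(\begin{smallmatrix}1&0\\ t&1\end{smallmatrix}\right)$. The commutator $xy-yx$ has block $\left(\begin{smallmatrix}-\lambda&0\\ \rho-\rho'&\lambda\end{smallmatrix}\right)$.

\smallskip
(I) Take $n=r+1$, $m=1$ and no equations. The matrices $A$ with $(\lambda,\rho-\rho')\ne(0,0)$ form an open set $W\subseteq\A^4$. They give a family of modules with endomorphism ring $K+x^2K[x]$, of dimension $r$. It suffices to show that every morphism $\psi$ from $W$ to a scheme which is constant on isomorphism classes identifies two nonisomorphic modules.

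Where $\lambda\ne0$, a unique conjugation makes $\rho=0$. So the invariant rational functions are the rational functions in $\lambda$, $\tr A$ and $\det A$. On the divisor $\lambda=0$, trace and determinant restrict to the algebraically independent functions $\rho+\rho'$ and $\rho\rho'$. Hence an invariant rational function which is regular at the generic point of this divisor restricts to a symmetric function of $\rho,\rho'$. Apply this to the pullbacks of the functions on an affine neighbourhood of the image under $\psi$ of that generic point. It follows that $\psi$ identifies $\diag(\rho,\rho')$ with $\diag(\rho',\rho)$ for general $\rho,\rho'$. But $H$ does not change the diagonal of $A$ when $\lambda=0$, so these two modules are not isomorphic.

\smallskip
(II) Take $n=3$ and the eleven variables $y,w_1,\dots,w_4,\kappa,z,s_1,\dots,s_4$. Require each of $\kappa,z,s_1,\dots,s_4$ to commute with $x$ and $y$, and impose
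\begin{gather}
x^2y=yx^2=0,\qquad x^2w_i=w_ix=0,\label{r1}\\
xy+yx=\kappa^2x+x^2,\qquad y^2=\kappa^2y,\label{r2}\\
s_ix^2=xw_i,\qquad yx=(1-z)w_1,\qquad x^2-yx=zw_2,\label{r3}\\
z(1-z)x^2=s_1w_2-s_2w_1+s_3w_4-s_4w_3.\label{r4}
\end{gather}

\emph{Claim 1. The moduli space is $(\Omega/\Gm)\times\A^6$. Here $\Omega$ is the scheme with coordinates $u,v,\kappa,z,a_i,b_i$ $(1\le i\le4)$ defined by $(u,v)\ne(0,0)$ and}
\begin{gather*}
\kappa^2=uv,\qquad(u,0)=(1-z)(a_1,b_1),\qquad(0,v)=z(a_2,b_2),\\
z(1-z)=a_1b_2-a_2b_1+a_3b_4-a_4b_3 ,
\end{gather*}
\emph{and $\Gm$ acts with weight $1$ on $u,a_i$, weight $-1$ on $v,b_i$, and weight $0$ on $\kappa,z$.}

Consider a solution over a ring $R$. By \eqref{r1}, $y$ is given by a block $A$ as above, and $w_i$ is a combination of $E_{10}$ and $E_{20}$, which we view as a vector in $R^2$. Each $c\in\{\kappa,z,s_1,\dots,s_4\}$ has the form $c_0+c_1x+c_2x^2$ with $c_1\lambda=c_1(\rho-\rho')=0$. One computes
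\[
xy+yx=\lambda x+(\tr A)x^2,\qquad y^2=\lambda y+(\det A)x^2 .
\]
So \eqref{r2} gives $\lambda=\kappa_0^2$. In a residue field of $R$ where $\lambda=0$, it further gives $\rho+\rho'=1$ and $\rho\rho'=0$, whence $\rho\ne\rho'$. Thus $\lambda$ and $\rho-\rho'$ generate the unit ideal, and all $c_1$ vanish. In particular, the endomorphism ring is spanned by $1$ and $x^2$.

The six coefficients $c_2$ are $H$-invariant and occur in no equation; they account for the factor $\A^6$. The first equation of \eqref{r3} says that $(s_i)_0$ is the first coordinate of $w_i$. With $\varepsilon=(0,1)^{\mathsf T}$, the remaining equations become
\begin{gather*}
\tr A=1,\qquad\det A=0,\qquad\kappa_0^2=\det(A\varepsilon,\varepsilon),\\
A\varepsilon=(1-z_0)w_1,\qquad(1-A)\varepsilon=z_0w_2,\qquad z_0(1-z_0)=\det(w_1,w_2)+\det(w_3,w_4).
\end{gather*}
The group $H$ acts through the stabilizer of $\varepsilon$ in $\mathrm{SL}_2$. Zariski locally, $\mathrm{SL}_2$ is transitive on unimodular vectors. It is also locally transitive on matrices of trace $1$ and determinant $0$, and the stabilizer of $\diag(1,0)$ is the diagonal torus. So, instead of fixing $\varepsilon$, we may fix $A=\diag(1,0)$, let $\varepsilon=(u,v)^{\mathsf T}$ be any unimodular vector, and divide by the torus. Writing $w_i=(a_i,b_i)^{\mathsf T}$, we obtain Claim 1.

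\smallskip
\emph{Claim 2. $\Omega/\Gm$ is separated.}

It is the union of the affine charts $u\ne0$ and $v\ne0$. Their intersection arises from either chart by inverting $uv$. So it suffices to express $1/uv$ as a polynomial in functions from the two charts. Since $(1-z)a_1=u$ and $zb_2=v$, we have
\[
\frac1{uv}=\frac{a_1}u\cdot\frac{b_2}v\cdot\frac{z(1-z)}{uv}.
\]
The last factor is a signed sum of products $(a_i/u)(b_j/v)$, as required.

\smallskip
\emph{Claim 3. $(\Omega/\Gm)_{\rm red}$ is not quasi-projective.}

The obstruction is of the kind used by Hironaka \cite[Appendix B, 3.4.1]{Ha}: two curves impose opposite signs on an ample class. Let $B$ be the affine quadric
\[
z(1-z)=a_1b_2+a_3b_4
\]
in $\A^5$, and put $u=(1-z)a_1$ and $v=zb_2$. The element $a_1$ is prime in $K[B]$, and $K[B][a_1^{-1}]=K[z,a_3,b_4,a_1^{\pm1}]$. Hence $K[B]$ is factorial and its units are constant. The set $u=v=0$ has codimension $2$ in $B$. Let $B^\circ$ be its complement, and $X=B^\circ/\Gm$.

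The closed subscheme $b_1=a_2=b_3=a_4=0$ of $\Omega/\Gm$ is the double cover $\kappa^2=uv$ of $X$. It is integral, because $a_1$ divides $uv$ exactly once. The norm of an ample line bundle under a finite, locally free, surjective morphism is ample \cite[6.6.1]{EGA}. So it is enough to show that $X$ has no very ample line bundle.

A line bundle on $X$ pulls back to the trivial bundle on $B^\circ$, linearized by a character. Its sections are therefore the elements of $K[B]$ of one fixed weight $w$. On the plane $z=b_2=b_4=0$ in $B$, functions of weight $\le0$ are constant. The part $a_1\ne0$ of this plane maps onto a curve in $X$, so very ampleness forces $w>0$. In the same way, the part $b_2\ne0$ of the plane $z=1$, $a_1=a_3=0$ forces $w<0$. This contradiction completes the proof.
\end{proof}

\end{document}
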